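\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Or}{\mathbb{O}}
\newcommand{\SO}{\mathbb{SO}}
\newcommand{\Sp}{\mathbb{S}p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Character expansion of integrals over compact groups\\ and BKP tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all compact matrix groups whose Haar integral, perturbed by traces of powers, is a BKP tau function. Up to trivial summands these are the symmetric subgroups $\Or(n)$, $\SO(n)$, $\Sp(2n)$, $\U(a)\times\U(b)$ of the unitary group, the groups $\U(a)\times\Z_m$, and the subgroups of $\U(2)$ and $\SO(3)$. They are also the only groups whose character expansion has Pfaffian coefficients. We solve the same problem for the KP hierarchy.
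\end{abstract}

\section{Introduction}

Series in Schur functions for integrals over the unitary group go back to \cite{Ge}, \cite{MMS}, and in the second work these integrals were related to the Toda lattice. For the other classical groups, series in characters were studied in \cite{BR} and Toda equations in \cite{AvM}. Van de Leur and Orlov \cite{LO} expanded the integrals over the symplectic and orthogonal groups in characters, wrote them as Pfaffians, and proved that they are DKP and BKP tau functions. Further expansions for the classical groups were found in \cite{Be}, \cite{GT}. Further Pfaffian tau functions, given by multiple integrals or by group integrals with external matrices, were found in \cite{OST2}, \cite{BCD}, \cite{Orl}.

Each of these works starts from a particular family of integrals. Here we take an arbitrary compact group, connected or not, in an arbitrary representation, and decide whether its integral is a tau function. We know of no earlier classification of this kind.

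\paragraph{Notations.}
Let $\T$ be the unit circle, $d_*x$ its normalized Haar measure, and $E=C^\infty(\T)$. For $f_1,\dots,f_N\in E$ put
\begin{equation}\label{bracket}
[f_1,\dots,f_N](x)=\frac{\det[f_i(x_j)]}{\Delta(x)},\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\end{equation}
This is a determinant of divided differences. Hence it is a smooth symmetric function on $\T^N$ which depends continuously on the $f_i$. We often abbreviate it to $[f]$.

For $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\Z^N$ put $h_i=\lambda_{N+1-i}+i-1$. The functions $s_\lambda=[x^{h_1},\dots,x^{h_N}]$ are the irreducible characters of $\U(N)$. If $\lambda$ is a partition, $s_\lambda(\bp)$ denotes the Schur function written in the power sums $\bp=(p_1,p_2,\dots)$, see \cite{Mac}. Finally, $V(\bp,x)=\sum_{m>0}p_mx^m/m$.

\paragraph{Integrals over a compact group.}
Let $G$ be a closed subgroup of $\U(N)$ with normalized Haar measure $d_*g$. We study
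\begin{equation}\label{I}
I_G(\bp,\bp^*)=\int_G e^{\tr V(\bp,g)+\tr V(\bp^*,g^{-1})}\,d_*g
\end{equation}
as a formal series in $\bp$. Here $\bp^*$ is a complex sequence with finitely many nonzero terms. The Cauchy--Littlewood identity gives the character expansion
\begin{equation}\label{expansion}
I_G(\bp):=I_G(\bp,0)=\sum_{\ell(\lambda)\le N}d_\lambda(G)\,s_\lambda(\bp),\qquad d_\lambda(G)=\int_Gs_\lambda(g)\,d_*g .
\end{equation}
The numbers $d_\lambda(G)$, $\lambda\in\Z^N$, are dimensions of spaces of invariants. They form the dimension datum of $G$ \cite{LP}, \cite{Yu}. For the groups treated in \cite{LO} we have $I_G(\bp,\bp^*)=I_G(\bp+\bp^*)$.

Throughout, BKP means the large BKP hierarchy of \cite{KL}, recalled in Section~\ref{forms}. Our main result is the following.

\begin{Proposition}\label{main}
For a closed subgroup $G\subset\U(N)$ the following conditions are equivalent.
\begin{itemize}
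\item[(i)] For every $\bp^*$, the series $I_G(\bp,\bp^*)$ is a BKP tau function of $\bp$.
\item[(ii)] There are a skew-symmetric matrix $(\omega_{hh'})_{h,h'\in\Z}$ and a matrix $(v_{hl})_{h\in\Z,\,1\le l\le r}$, with $N+r$ even, such that for all dominant $\lambda\in\Z^N$
\[
d_\lambda(G)=\Pf\begin{pmatrix}(\omega_{h_ih_j})&(v_{h_il})\\ -(v_{h_il})^{\rm tr}&0\end{pmatrix}.
\]
\item[(iii)] On the orthogonal complement of its fixed vectors, $G$ is conjugate to one of the following groups:
\begin{itemize}
\item[(a)] $\Or(n)$, $\SO(n)$, $\Sp(2n)$, or $\U(a)\times\U(b)$ with $a,b\ge0$, in the defining representation;
\item[(b)] $\U(a)\times\Z_m\subset\U(a+1)$ with $a\ge0$, where $\Z_m$ is the group of $m$-th roots of unity;
\item[(c)] a closed subgroup of $\U(2)$ or of $\SO(3)$.
\end{itemize}
\end{itemize}
\end{Proposition}

\begin{Proposition}\label{second}
(1) If $\det G$ is finite, then (i) is equivalent to the single condition that $I_G(\bp)$ is a BKP tau function. This applies to all semisimple groups, all finite groups and all self-dual representations.

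(2) The series $I_G(\bp,\bp^*)$ is a KP tau function for every $\bp^*$ if and only if, on the complement of its fixed vectors, $G$ is $\U(n)$ or $\Z_m\subset\U(1)$.
\end{Proposition}

For example, $I_G(\bp)$ is not a BKP tau function for any nontrivial representation of $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, or of $\mathbb{SU}(n)$ with $n=3$ or $n\ge5$.

In the implication (iii)$\Rightarrow$(i), the orthogonal and symplectic cases are the theorem of \cite{LO}. The case $\U(n)$ goes back to \cite{MMS}, and $\U(a)\times\U(a)$ is contained in \cite{OST2}, see Remark~\ref{MRrem}. The principal new statement is the converse, which is proved in Sections \ref{frozen}--\ref{disconnected}.

\begin{Remark}
Some hypothesis is needed in Proposition~\ref{second}(1), since $I_G(\bp)=1$ whenever $G$ contains all scalar matrices. When $\det G$ is infinite we make no claim about $I_G(\bp)$ alone.
\end{Remark}

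\section{Pfaffian forms and fermions}\label{forms}

A complex measure $\mu$ on $\T^N$ defines an alternating $N$-form on $E$,
\[
\tau_\mu(f_1,\dots,f_N)=\int[f_1,\dots,f_N]\,d\mu .
\]
Let $\mu_G$ be the law of the eigenvalues of a Haar element of $G$, taken in random order, and let $\tau_G$ be its form. Then $d_\lambda(G)=\tau_G(x^{h_1},\dots,x^{h_N})$ and
\begin{equation}\label{Iform}
I_G(\bp,\bp^*)=\sum_{\ell(\lambda)\le N}\tau_G(\varphi x^{h_1},\dots,\varphi x^{h_N})\,s_\lambda(\bp),\qquad \varphi=e^{V(\bp^*,x^{-1})}.
\end{equation}

We call an $N$-form on a complex vector space {\em Pfaffian} if it equals
\[
c\,v_1\wedge\dots\wedge v_r\wedge\omega^k,\qquad r+2k=N,
\]
where $c\in\C$, the $v_i$ are linear forms and $\omega$ is a 2-form. It is {\em decomposable} if one can take $k=0$. The values of such a form are bordered Pfaffians. Thus condition (ii) says that $\tau_G$ is Pfaffian on Laurent polynomials. We write $\iota$ for contraction with a vector or a bivector.

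\begin{Lemma}\label{normal}
Let $\tau(f_1,\dots,f_N)=1$ and let $F$ be the span of the $f_i$. Let $\theta_i(g)$ be the value of $\tau$ when $f_i$ is replaced by $g$, and put $\theta=\theta_1\wedge\dots\wedge\theta_N$. Then $\tau$ is Pfaffian if and only if
\begin{equation}\label{AC}
\tau=\sum_{j\ge0}\frac{1}{j!^2}\,A^j\wedge\iota_C^{\,j}\theta
\end{equation}
for some $C\in\Lambda^2F$ and some 2-form $A$ with $\iota_fA=0$ for all $f\in F$.
\end{Lemma}

\begin{proof}
Let $\tau=v\wedge\omega^k/k!$ with $v=c\,v_1\wedge\dots\wedge v_r$, and put $E_1=\bigcap\ker v_i$. Since $\tau\ne0$ on $F$, the $v_i$ are independent on $F$, and $\omega$ is nondegenerate on $F_1=F\cap E_1$. Let $K$ be the $\omega$-orthogonal complement of $F_1$ in $E_1$. The whole space is $F\oplus K$, and the $\theta_i$ vanish on $K$.

Choose a complement of $F_1$ in $F$. Extend by zero the restrictions of $\omega$ to $F_1$ and to $K$, and call them $\omega_1$ and $A$. The difference $\omega-\omega_1-A$ vanishes on $E_1$, so
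\[
\tau=v\wedge(\omega_1+A)^k/k!,\qquad \theta=v\wedge\omega_1^k/k! .
\]
In a Darboux basis $\omega_1=\eta_1+\dots+\eta_k$ with decomposable $\eta_l$. If $C$ is the dual bivector, $\iota_C$ acts on products of distinct $\eta_l$ as $\sum\partial/\partial\eta_l$. Hence $\iota_C^{\,j}\theta/j!=v\wedge\omega_1^{k-j}/(k-j)!$, and (\ref{AC}) is the binomial formula. Conversely, a Darboux basis for $C$ presents $\theta$ as $v\wedge\eta_1\wedge\dots\wedge\eta_k$, and the computation can be read backwards.
\end{proof}

By a {\em reduction} of $\tau$ we mean a form on a subspace which is a pointwise limit there of contractions of $\tau$.

\begin{Lemma}\label{closed}
(a) The class of Pfaffian forms is closed under pull-back, contraction with a vector, multiplication by a linear form, and pointwise limits.

(b) Any two reductions of degree 2 of a Pfaffian form are linearly dependent modulo forms of finite rank, on every subspace where both are defined.
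\end{Lemma}

\begin{proof}
(a) Pull-back and multiplication are clear. If all $v_i(f)=0$, the contraction with $f$ is $\pm k\,v\wedge\iota_f\omega\wedge\omega^{k-1}$. Otherwise we arrange that $v_i(f)=\delta_{i1}$ and replace $\omega$ by $\omega-v_1\wedge\iota_f\omega$. The contraction then just removes $v_1$.

Let $\tau^{(n)}\to\tau\ne0$ with $N\ge2$, and normalize all these forms to be 1 on a fixed tuple $f_1,\dots,f_N$. The $\theta^{(n)}_i$ converge. Put $\pi_ng=g-\sum\theta_i^{(n)}(g)f_i$. The value of $\tau^{(n)}$ on $\pi_ng$, $\pi_ng'$ and the $f_l$ with $l\ne i,j$ is $\pm A^{(n)}(g,g')\,C^{(n)}_{ij}$, so these products converge. Only the tensor product of $A$ and $C$ enters (\ref{AC}), and we may assume $\|C^{(n)}\|=1$. Along a subsequence the $C^{(n)}$ converge, hence so do the $A^{(n)}$, and (\ref{AC}) passes to the limit.

(b) A contraction with $N-2$ vectors is $c\,\omega$ plus a form of rank at most $2N$. If $\omega$ has finite rank on the subspace, all contractions have bounded rank there, and so do their limits. Otherwise the numbers $c$ are bounded along any convergent sequence of contractions, for if not, dividing by $c$ would show that $\omega$ has rank at most $2N$. So the limit is again a multiple of $\omega$ plus a form of rank at most $2N$.
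\end{proof}

\paragraph{Bilinear equations.}
Let $\psi_i,\psi_i^\dag$ be the free fermions of \cite{JM}, and let $|\lambda,n\rangle$ be the standard basis of their Fock space. A sequence of formal series $\sum_\lambda\pi_{n,\lambda}s_\lambda(\bp)$, with $n$ of fixed parity, solves the DKP hierarchy if the vector $\Phi=\sum\pi_{n,\lambda}|\lambda,n\rangle$ satisfies
\begin{equation}\label{DKP}
\sum_{i\in\Z}\left(\psi_i\Phi\otimes\psi_i^\dag\Phi+\psi_i^\dag\Phi\otimes\psi_i\Phi\right)=0 .
\end{equation}
In the BKP hierarchy \cite{KL} both parities occur, and the right side is $\frac12\Phi\otimes\Phi-\phi\Phi\otimes\phi\Phi$, where $\phi$ acts in charge $n$ as $(-1)^n/\sqrt2$. So the even and odd parts of a BKP solution solve (\ref{DKP}), and a DKP solution extended by zeros solves BKP.

We call any member of a solution a {\em tau function}. This notion is the same for the two hierarchies, and nothing is assumed about the other members.

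\begin{Lemma}\label{equiv}
Each of the conditions (i) and (ii) holds if and only if $\tau_G$ is Pfaffian on $E$.
\end{Lemma}

\begin{proof}
Let $\Phi_L$ be the part of $\Phi$ in which all modes $i<0$ are occupied and all modes $i\ge L$ are empty. We regard it as an inhomogeneous form on the polynomials of degree less than $L$. The $i$-th term of (\ref{DKP}) produces pairs of basis vectors which differ in the mode $i$. Hence $\Phi_L$ satisfies (\ref{DKP}) with $0\le i<L$. This finite equation says exactly that $\Phi_L$ is zero or a pure spinor, that is, $\Phi_L=c\,v_1\wedge\dots\wedge v_r\wedge e^\omega$, see \cite{Ch}, \cite{KL}.

Suppose $\tau_G=v\wedge\omega^k/k!$. Then (ii) holds. The pull-back of $v\wedge e^\omega$ to $\C[x]$ under $f\mapsto\varphi f$ solves (\ref{DKP}), because each coefficient of (\ref{DKP}) involves finitely many modes. By (\ref{Iform}) its member of charge $N$ is $I_G(\bp,\bp^*)$, so (i) holds.

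Suppose (i). After a shift of the charge, $I_G$ is the member of charge $N$. So the pull-back of $\tau_G$ under $f\mapsto\varphi f$ is Pfaffian on polynomials of degree less than $L$. By Lemma~\ref{closed}(a) this remains true for $\varphi=1+\zeta x^{-m}$ with $|\zeta|<1$. On a finite-dimensional space the Pfaffian forms make up a constructible set which is closed, hence Zariski closed. The statement therefore holds for all $\zeta$, and letting $\zeta\to\infty$ we get it for $\varphi=x^{-m}$.

Thus (i), like (ii), makes $\tau_G$ Pfaffian on every finite-dimensional space of Laurent polynomials. Composing with partial Fourier sums and passing to the limit, we see that $\tau_G$ is Pfaffian on $E$.
\end{proof}

If $\det g^m=1$ on $G$, then $\tau_G$ is invariant under $f\mapsto x^mf$, and the case $\varphi=1$ is enough in this proof. This gives Proposition~\ref{second}(1).

\section{Integrals over symmetric subgroups}\label{sufficient}

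In this section we show that $\tau_G$ is Pfaffian for the groups in (iii).

\begin{Lemma}\label{one}
Let $\mu'$ be obtained from $\mu$ by adding one eigenvalue equal to 1. Then $\tau_{\mu'}$ is Pfaffian (decomposable) if and only if $\tau_\mu$ is.
\end{Lemma}

\begin{proof}
Put $Df=(f(x)-f(1))/(x-1)$ and $\delta(f)=f(1)$. Subtracting the column $f_i(1)$ from the others in (\ref{bracket}) gives $\tau_{\mu'}=\delta\wedge D^*\tau_\mu$. Conversely, $\tau_\mu(f_1,\dots,f_N)=\tau_{\mu'}(1,(x-1)f_1,\dots,(x-1)f_N)$.
\end{proof}

So fixed vectors play no role. Every 2-form is Pfaffian, and every element of $\SO(3)$ has the eigenvalue 1. This settles case (c).

\paragraph{Orthogonal and symplectic groups.}
These cases are due to \cite{LO}, and we recall them in the present language. With $u_i=x_i+x_i^{-1}$ we have
\[
\Delta(x_1,x_1^{-1},\dots,x_j,x_j^{-1})=\prod_i(x_i^{-1}-x_i)\prod_{i<l}(u_i-u_l)^2 .
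\]
By the Laplace expansion, the form of the measure (\ref{Weyl}) of Appendix~\ref{Haar} is therefore a multiple of $\omega^j$, where $\omega(f,g)=\int[f,g](x,x^{-1})\,w(u)\,d_*x$. Together with Lemma~\ref{one} this covers $\Sp(2j)$, $\SO(2j)$ and $\SO(2j+1)$.

For $\Or(N)$, the number $d_\lambda$ is 1 if all $\lambda_i$ are even and 0 otherwise \cite[VII.3]{Mac}. Let $\pi_h$ be 1 for even $h$ and 0 for odd $h$, so that $d_\lambda=\pi_{h_1}(1-\pi_{h_2})\pi_{h_3}\cdots$. Now use the identity $\Pf[x_iy_l]_{i<l}=x_1y_2x_3y_4\cdots$, which follows by expansion along the first row. It gives (ii) with $\omega_{hh'}=\pi_h(1-\pi_{h'})$ for $h<h'$, and with the border $\pi_h$ when $N$ is odd.

\paragraph{Products of two $\beta=2$ ensembles.}

\begin{Proposition}\label{two}
Let $m_1,m_2$ be complex measures on $\T$, let $a\ge b\ge0$ and $r=a-b$, and put
\[
d\mu=\frac{\Delta(x)^2\Delta(y)^2}{a!\,b!}\prod_{i=1}^adm_1(x_i)\prod_{l=1}^bdm_2(y_l).
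\]
Then $\tau_\mu=\pm v_0\wedge\dots\wedge v_{r-1}\wedge\omega^b/b!$, where
\[
v_j(f)=\int x^jf\,dm_1,\qquad \omega(f,g)=\iint[f,g](x,y)\,dm_1(x)\,dm_2(y).
\]
\end{Proposition}

\begin{proof}
The Cauchy--Vandermonde determinant gives
\[
\frac{\Delta(x)^2\Delta(y)^2}{\Delta(x,y)}=\frac{\Delta(x)\Delta(y)}{\prod_{i,l}(y_l-x_i)}
=\pm\det\Big[1,x_i,\dots,x_i^{r-1},\frac1{y_1-x_i},\dots,\frac1{y_b-x_i}\Big]_{i=1}^a .
\]
Multiply this by the numerator of $[f](x,y)$ and expand the last determinant. Each of the $a!$ terms is a smooth function, since that numerator vanishes when $y_l=x_i$. By antisymmetry all the terms have the same integral. The Laplace expansion of the numerator shows that this integral is $\pm(v_0\wedge\dots\wedge v_{r-1}\wedge\omega^b)(f)$.
\end{proof}

Take $dm_1=x^{1-a}d_*x$. With $dm_2=y^{1-b}d_*y$ we get, up to sign, the eigenvalue measure of $\U(a)\times\U(b)$. With $b=1$ and $m_2$ uniform on $\Z_m$ we get that of $\U(a)\times\Z_m$ for $a\ge1$, and for $a=0$ the form is linear. This proves that (iii) implies (i) and (ii).

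\paragraph{Pfaffian representation.}
Write $e^{V(\bp,x)+V(\bp^*,x^{-1})}=\sum c_sx^s$. The integral (\ref{I}) is the value of $\tau_G$ on the products of this function with $1,x,\dots,x^{N-1}$. Hence for $a\ge b$
\begin{equation}\label{product}
I_{\U(a)}\,I_{\U(b)}=\pm\Pf\begin{pmatrix}B&v\\-v^{\rm tr}&0\end{pmatrix},\qquad
B_{il}=\sum_{s=i}^{l-1}c_{a-1-s}\,c_{b+s-i-l}\quad(i<l),\qquad v_{ij}=c_{a-1-i-j},
\end{equation}
where $0\le i,l<a+b$ and $0\le j<a-b$. The sign depends only on $a$ and $b$.

\begin{Remark}\label{MRrem}
For $m_1=m_2$ and $a-b\le1$, Proposition~\ref{two} is the known presentation of the Moore--Read state \cite{MR} as a symmetrized product of two Laughlin states. The use of the Cauchy determinant also comes from that subject, see \cite{CGT}. The corresponding integral was recognized as a BKP tau function in \cite[Section 2.1]{OST2}. Groups with $a\ne b$ need two different measures.
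\end{Remark}

\section{Frozen eigenvalues}\label{frozen}

From now on $\tau=\tau_G$ is Pfaffian and $\mu=\mu_G$. We derive two restrictions on $\mu$.

For $z\in\T^{N-m}$ let $\nu_z$ be the conditional law of the last $m$ eigenvalues, given that the others are $z$. Put $P_z(x)=\prod_l(x-z_l)$. On functions which vanish near the points $z_l$ define
\begin{equation}\label{tauz}
\tau_z(f_1,\dots,f_m)=\int[f](x)\prod_{i=1}^mP_z(x_i)^{-1}\,d\nu_z(x).
\end{equation}

\begin{Lemma}\label{freeze}
For almost every $z$, the form $\tau_z$ is a reduction of $\tau$.
\end{Lemma}

\begin{proof}
Let $c$ run over the distinct values among the $z_l$, with multiplicities $n_c$. Let $\chi_c$ be a smooth approximation to the indicator function of the arc of radius $\epsilon$ about $c$. Contract $\tau$ with the functions $\chi_cx^j$, $0\le j<n_c$. The determinant in (\ref{bracket}) splits into blocks. As the $\chi_c$ tend to the indicator functions, we obtain a constant multiple of
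\[
\int_{z'\in Q_\epsilon}[f](x)\prod_iP_z(x_i)^{-1}\,(1+O(\epsilon))\,d\mu(z',x),
\]
where $Q_\epsilon$ is the cube of radius $\epsilon$ about $z$. Divide by $\mu(Q_\epsilon\times\T^m)$. By the Besicovitch differentiation theorem, applied to a countable dense set of continuous functions of $x$, the quotient tends to $\tau_z(f)$ for almost every $z$ and all $f$.
\end{proof}

The second restriction concerns the eigenvalue 1. Let $\mu_m$ be the unnormalized law of the remaining eigenvalues on the event that 1 has multiplicity exactly $m$. Let $M$ be the largest $m$ with $\mu_m\ne0$. On the space $E_0$ of functions vanishing near 1 put
\[
\tau_m(f_1,\dots,f_{N-m})=\int[f](x)\prod_i(x_i-1)^{-m}\,d\mu_m(x).
\]
The test functions $\chi\cdot(x-1)^mx^j$ with $\chi\ge0$ show that $\tau_m=0$ only if $\mu_m=0$.

\begin{Lemma}\label{atom}
(a) $\mu_m=0$ for $m<M-2$.

(b) If $\tau_M$ is decomposable, it divides $\tau_{M-2}$.

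(c) If $M=N-2$ and $\tau_M$ is not decomposable, then $\tau_M$ divides $\tau_{M-1}$, and $\tau_{M-2}$ is a scalar multiple of $\tau_M^2$.
\end{Lemma}

\begin{proof}
We may assume $M\ge1$. Let $q_j=(x-1)^j$, $0\le j<M$, and let $e_j$ be the dual basis. Pull $\tau$ back to ${\rm span}(q_j)\oplus E_0$ by the map $(q,f)\mapsto\chi q+f$, where $0\le\chi\le1$ and $\chi(1)=1$. Let the support of $\chi$ shrink to 1. By dominated convergence the limit is
\[
\tilde\tau=\sum_{m\le M}e_0\wedge\dots\wedge e_{m-1}\wedge\tau_m ,
\]
and this form is Pfaffian.

After rescaling, choose $f_1,\dots,f_{N-M}\in E_0$ with $\tau_M(f)=1$, and apply Lemma~\ref{normal} to the tuple $(q,f)$. The linear forms attached to $q_0,\dots,q_{M-2}$ are $e_0,\dots,e_{M-2}$. The form attached to $q_{M-1}$ is $e_{M-1}+\beta$ with $\beta\in E_0^*$. The forms attached to the $f_i$ lie in $E_0^*$, and we denote their product by $\theta'$. The 2-form $A$ is a form on $E_0$.

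For $j\le M-2$ the derivation $e_j\wedge\iota_{q_{j+1}}$ kills $\tilde\tau$ and $A$. The terms of (\ref{AC}) have different degrees with respect to $F\oplus K$, and this derivation preserves those degrees. So if $A\ne0$, it also kills $\iota_C\theta$. This means that $q_j$ can occur in $C$ only in the term $q_j\wedge q_{j+1}$. For $j\le M-3$ that term is excluded as well, by the same statement for $j+1$. If $A=0$ we may take $C=0$. In both cases
\[
C=C'+q_{M-1}\wedge(g+c\,q_{M-2}),\qquad g\in{\rm span}(f_i),\quad C'\in\Lambda^2{\rm span}(f_i).
\]
Put $\Theta_d=\sum_jA^{j+d}\wedge\iota_{C'}^{\,j}\theta'/((j+d)!\,j!)$. Then (\ref{AC}) gives
\begin{equation}\label{three}
\tau_M=\Theta_0,\qquad \tau_{M-1}=\beta\wedge\Theta_0\pm\iota_g\Theta_1,\qquad \tau_{M-2}=\pm c\,\Theta_1,
\end{equation}
and all the other $\tau_m$ vanish. This proves (a).

If $\Theta_0$ is decomposable, it equals $\theta'$. Then $A=0$ or $C'=0$, so $\Theta_1=A\wedge\theta'$, which proves (b). In (c) we have $\Theta_0=\theta'+\gamma A$ with a constant $\gamma\ne0$. Hence $\Theta_1=\Theta_0^2/(2\gamma)$, and the claim follows from (\ref{three}).
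\end{proof}

\section{Integrals near the identity element}\label{connected}

Let $G^0$ be the identity component of $G$. Let $W_0$ be its space of fixed vectors and $W_1=W_0^\perp$. We shall read $G^0$ off the symmetrized Weyl density, an object which also underlies the work of Larsen and Pink \cite{LP}.

\begin{Proposition}\label{G0}
The group $G^0\subset\U(W_1)$ is one of the following: $\U(a)\times\U(b)$ with $a,b\ge0$; $\SO(n)$ with $n\ge3$; $\Sp(n)$ with $n$ even; a circle in $\U(2)$ with two nonzero weights.
\end{Proposition}

\begin{proof}
Diagonalize a maximal torus of $G^0$. Write its elements as $y=(e^{iY_1},\dots,e^{iY_N})$, where $Y$ lies in a subspace $\ft\subset\R^N$. We may assume $\ft\ne0$. The coordinates $Y_i$ are the weights of the representation.

Take a small generic point of $\ft$ and a much smaller box $\mathcal B=\prod J_i$ around it. We choose $J_i=J_l$ if $Y_i=Y_l$ on $\ft$, and $J_i,J_l$ with disjoint closures otherwise. The box meets no root hyperplane and no permuted subspace $\sigma\ft\ne\ft$. We identify the intervals $J_i$ with arcs of $\T$. An element of $G$ with all eigenvalues near 1 lies in $G^0$. So, by the Weyl integration formula, the restriction of $\mu$ to $\mathcal B$ is a multiple of the measure $\rho\,dY$ on $\ft$, where
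\begin{equation}\label{rho}
\rho(Y)=\sum_{\sigma\in S_N,\ \sigma\ft=\ft}\ \prod_{\alpha>0}\big|1-e^{i\alpha(\sigma Y)}\big|^2 .
\end{equation}

Let $S$ be the support of a vector of $\ft$, and let $\ft_S$ consist of the vectors of $\ft$ supported in $S$. We freeze the coordinates outside $S$. By Lemma~\ref{freeze}, for almost every $X\in\ft\cap\mathcal B$ there is a reduction of $\tau$ whose value on functions $f_i$ supported in $J_i$, $i\in S$, is
\begin{equation}\label{local}
\int_{(X+\ft_S)\cap\mathcal B}[f](y_S)\,R(Y)\,dY,\qquad R=\rho\prod_{i\in S,\ l\notin S}(y_i-y_l)^{-1}.
\end{equation}
We compare these forms by means of Lemma~\ref{closed}(b) and Appendix~\ref{rank}. Call a nonzero $\xi\in\ft$ {\em minimal} if its support $S$ is minimal. Then $\ft_S=\R\xi$, and the minimal vectors span $\ft$.

\smallskip
{\em Step 1: a minimal vector has at most two nonzero entries.}
Suppose $|S|\ge3$ and $1,2\in S$. The integral (\ref{local}) is taken over a segment $X+s\xi$. On it, $[f]$ is a product of Wronskians of the $f_i$ with equal arguments, divided by a nonvanishing function. The functions $\chi_cx^j$ used in Lemma~\ref{freeze} show that (\ref{local}) is nonzero for suitable $f_i$ supported arbitrarily near any given point of the segment.

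Contract with these $f_i$ for $i\ne1,2$. We obtain a nonzero 2-form $\int f(y_1)\,L[g(y_2)]\,ds$, where $L$ is a differential operator with smooth coefficients supported near that point. Two different points give two forms of infinite rank with disjoint supports. This contradicts Lemma~\ref{closed}(b).

\smallskip
{\em Step 2: minimal vectors with two entries split off.}
Let $S=\{1,2\}$ be a minimal support. In $J_1\times J_2$, the form (\ref{local}) is carried by the segment $X_S+\R\xi$ and has nonvanishing density there. By Lemma~\ref{closed}(b) these segments coincide for almost all $X$, and the densities are proportional. The first fact means that $\ft=\R\xi\oplus\ft'$, where $\ft'$ is supported outside $S$. The second gives, by analytic continuation,
\begin{equation}\label{factor}
R(s\xi+Y')=R_1(s)\,R_2(Y'),\qquad Y'\in\ft',
\end{equation}
with $R_1,R_2$ meromorphic. In particular, $\ft$ is a direct sum of minimal lines with disjoint supports of size 1 or 2.

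\smallskip
{\em Step 3: the case where some support has size 2.}
Keep $S=\{1,2\}$ and $\xi$. If $\ft=\R\xi$, then $G^0$ has rank one and exactly two nonzero weights. It is then a circle in $\U(2)$, or $\Sp(2)$, or $\SO(3)$.

Otherwise let $\R\eta$ be another minimal line, and let $l$ belong to its support. Let $\mathcal H\subset\ft$ be the hyperplane $Y_i=Y_l$, where $i\in S$. It projects onto both summands of $\R\xi\oplus\ft'$. So (\ref{factor}) shows that $R$ has neither a zero nor a pole along $\mathcal H$. The denominator of $R$ vanishes on $\mathcal H$. Each term of (\ref{rho}) is nonnegative and vanishes on $\mathcal H$ to order 0 or 2. Therefore $\mathcal H$ is a root hyperplane, and exactly two factors of the denominator vanish on it.

The Weyl reflection in $\mathcal H$ is induced by a permutation of coordinates. Hence it is orthogonal and permutes the minimal lines. The normal to $\mathcal H$ is a combination of $\xi$ and $\eta$ with nonzero coefficients, so the reflection sends $\xi$ to a multiple of $\eta$. We may thus assume that $\eta$ has the same two nonzero entries $\xi_1,\xi_2$. On $s\xi+t\eta$ the four differences $Y_i-Y_l$ are
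\[
\xi_1(s-t),\qquad \xi_2(s-t),\qquad \xi_1s-\xi_2t,\qquad \xi_2s-\xi_1t .
\]
Each must be proportional to exactly one of the others. This forces $\xi_2=-\xi_1$.

The same argument now applies to any two minimal lines. So the nonzero weights are $\pm\varepsilon_1,\dots,\pm\varepsilon_j$, each with multiplicity one, where the $\varepsilon_i$ form a basis of $\ft^*$. All the hyperplanes $\varepsilon_i=\pm\varepsilon_l$ are root hyperplanes. In a faithful representation every root is a difference of weights. Hence the root system contains $D_j$ and lies in $BC_j$, and so it is $D_j$, $B_j$ or $C_j$. The weights show that $G^0$ is $\SO(2j)$, $\SO(2j+1)$ or $\Sp(2j)$ in the defining representation.

\smallskip
{\em Step 4: the case where all supports have size 1.}
The nonzero weights $\varepsilon_1,\dots,\varepsilon_n$ now form a basis of $\ft^*$. No $\varepsilon_i$ is a root, since $-\varepsilon_i$ is not a weight. So $G^0$ is a connected subgroup of $\U(n)$ which contains the diagonal torus, that is, a product of unitary groups.

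Suppose there are at least three factors. Number the nonzero weights first and take $S=\{1,2\}$. The form (\ref{local}) has the rational kernel $R/(y_2-y_1)$. Its residue on the diagonal is
\[
\rho(y,y,y_3,\dots)\prod_{l\ge3}(y-y_l)^{-2}.
\]
Some term of (\ref{rho}) assigns $y_1,y_2,y_3$ to three different factors, so $\rho$ does not vanish identically on $y_1=y_2=y_3$. Hence for generic frozen values the residue has a pole at $y=y_3$. Two generic choices of these values give linearly independent residues. This contradicts Lemma~\ref{closed}(b).
\end{proof}

\section{Integrals over disconnected groups}\label{disconnected}

It remains to find the other components of $G$. The spaces $W_0$ and $W_1$ are $G$-stable. Put $n_0=\dim W_0$. Each component of $G$ acts on $W_0$ by a single matrix, which we denote by $g_0$.

In every case below, $\mu$ is a finite sum of terms, each of which has an almost everywhere positive density on a translate of a subtorus of $\T^N$. Different translates carry mutually singular Haar measures. So for almost every $z$ in the projection of one term, $\nu_z$ is a positive combination of the conditional laws of exactly those terms which have this projection. We use this with $m=2$, and $z$ is always generic in this sense. Lemma~\ref{closed}(b) then applies to the forms (\ref{tauz}).

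\paragraph{First case: $G$ is finite.}
Here $M=N$. By Lemma~\ref{atom}(a), every element has at most two eigenvalues different from 1. Lemma~\ref{few} of the Appendix shows that $G$ is in the list (iii).

\paragraph{Second case: $G^0=\U(a)$, $a\ge1$.}
Then $G=\U(a)\times H$ with $H\subset\U(W_0)$ finite, and $M=n_0$. The form $\tau_M$ is proportional to the product of the linear forms $v_j=x^{-j}(x-1)^{-M}d_*x$, $0\le j<a$. We claim:
\begin{equation}\label{claim}
\text{if $d\ge1$ and $\tau_M$ divides $\tau_{M-d}$, then no element of $H$ has exactly $d$ eigenvalues $\ne1$.}
\end{equation}
Suppose that some element has such eigenvalues $z=(z_1,\dots,z_d)$. Choose $d$ functions in $E_0\cap\ker v_0$ which, near the eigenvalues of all elements of $H$, agree with the functions $\chi_cx^j$ attached to $z$. Contract the relation $v_0\wedge\tau_{M-d}=0$ with them, and restrict to functions which vanish near all these eigenvalues. We get
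\[
v_0\wedge\bigwedge_{j=0}^{a-1}\frac{(x-1)^d}{P_z(x)}\,v_j=0 .
\]
So $P_z(x)$ is $(x-1)^d$ times a Laurent polynomial, which is false at $x=1$. This proves (\ref{claim}).

By (\ref{claim}) and Lemma~\ref{atom}(a),(b), every element of $H$ has at most one eigenvalue different from 1. Lemma~\ref{few} gives $G=\U(a)\times\Z_m$, up to fixed vectors.

\paragraph{Third case: $G^0=\U(a)\times\U(b)$, $a,b\ge1$.}
A component either preserves the two blocks, and then equals $G^0\times\{g_0\}$, or exchanges them. In the latter event $a=b$, and its eigenvalues on $W_1$ are $\pm y_1,\dots,\pm y_a$, the square roots of the eigenvalues of a Haar element of $\U(a)$.

For a component of the first kind take $z=(z',\spec g_0)$ with $z'\in\T^{a+b-2}$. Away from finitely many points and the curve $y=-x$, the form $\tau_z$ has a kernel proportional to
\begin{equation}\label{kernel}
\frac{\rho(x,y,z')}{(y-x)P_z(x)P_z(y)},\qquad\text{where }\rho(x,x,z')\not\equiv0 .
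\end{equation}
Compare its residue on the diagonal with that for the identity component and the same $z'$. We find $\det(x-g_0)^2=(x-1)^{2n_0}$, so $g_0=1$.

For a component of the second kind take $z=(\pm y_1,\dots,\pm y_{a-1},\spec g_0)$. If $a\ge2$ or $g_0\ne1$, no term coming from $G^0$ has this projection. Then $\tau_z$ is carried by the curve $y=-x$ and finitely many points. It has infinite rank, and it vanishes on a box where (\ref{kernel}) has infinite rank. This is impossible. So, up to fixed vectors, $G=G^0$ or $G\subset\U(2)$.

\paragraph{Fourth case: $G^0=\SO(n)$, $n\ge3$, or $G^0=\Sp(n)$.}
The representation $W_1$ is irreducible, so $G$ preserves its invariant bilinear form up to a scalar. Hence a component acts on $W_1$ as a scalar $\zeta$ times a component of $\Or(n)$ or $\Sp(n)$. In the notation of Appendix~\ref{Haar}, its eigenvalues are $j\ge1$ pairs $\zeta x_i^{\pm1}$ and the fixed multiset $Z=\zeta Z_1\cup\spec g_0$.

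Let $z$ consist of $j-1$ pairs and $Z$. Apart from finitely many atoms, $\nu_z$ is carried by curves $xy=\zeta'^2$. They come from the components with the same $j$ and $Z$, and if $j\ge2$ they all have $\zeta'^2=\zeta^2$. The curve $xy=\zeta^2$ does occur. Thus all the forms $\tau_z$ have infinite rank, and their densities on the curves are proportional.

For the identity component the curve $xy=1$ occurs, so it occurs for every $z$. If $n\ge3$, no other curve occurs for the identity component. Indeed, either $j\ge2$, or $n=3$ and $Z=\{1,\dots,1\}$ determines the component. So for $n\ge3$ all components have $\zeta^2=1$, and we may take $\zeta=1$.

On the curve $xy=1$ put $u=x+x^{-1}$. Since $(x-c)(x^{-1}-c)=-c\,(u-c-c^{-1})$, the frozen pairs cancel the factors $(u-u_i)^2$ of (\ref{Weyl}). The density of $\tau_z$ is therefore proportional to
\begin{equation}\label{density}
\bar w(u)\prod_{c\in Z}(u-c-c^{-1})^{-1},
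\end{equation}
where $\bar w$ is a positive combination of the weights $w$ of the contributing components. For the identity component, (\ref{density}) is proportional to $(u-2)^{-n_0}$ in the orthogonal case and to $(4-u^2)(u-2)^{-n_0}$ in the symplectic case. The same must hold for every $z$.

If $n$ is even, $j$ determines $w$, so $\bar w$ is proportional to $w$. If $n$ is odd, then $\bar w=\kappa(2-u)+\kappa'(2+u)$ with $\kappa,\kappa'\ge0$. The product $\bar w\cdot(u-2)^{n_0}$ must have $n_0+1$ roots in $[-2,2]$. Hence $\kappa\kappa'=0$, and again $\bar w$ is proportional to $w$. In all cases we are left with
\[
\prod_{c\in\spec g_0}(u-c-c^{-1})=(u-2)^{n_0},
\]
so $g_0=1$. Up to fixed vectors, $G$ is $\SO(n)$, $\Or(n)$ or $\Sp(n)$ when $n\ge3$, and $G\subset\U(2)$ when $n=2$.

\paragraph{Fifth case: $G^0$ is a circle with nonzero weights $\xi_1,\xi_2$.}
Let $G^+$ be the centralizer of $G^0$ in $G$. On $W_1$, a component of $G^+$ has eigenvalues $(c_1e^{i\xi_1s},c_2e^{i\xi_2s})$ with $s$ uniform. Any other component exchanges the two weight lines and has constant eigenvalues $\pm\zeta$ there.

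For a component of $G^+$ take $z=\spec g_0$. Then $\nu_z$ consists of uniform measures on finitely many curves, at least one, and of finitely many atoms. Comparison with the identity component shows that the curve $(e^{i\xi_1s},e^{i\xi_2s})$ occurs. It also shows that on this curve $P_z(x)P_z(y)$ is proportional to $(x-1)^{n_0}(y-1)^{n_0}$. The order of vanishing at $s=0$ gives $g_0=1$.

So $G^+$ acts trivially on $W_0$. If $G$ does too, then $G\subset\U(2)$ up to fixed vectors. Otherwise $g_0\ne1$ on $G\setminus G^+$, and therefore $M=n_0=N-2$. The form $\tau_M$ has infinite rank. By Lemma~\ref{atom}(c), $\tau_{M-1}=\beta\wedge\tau_M$ and $\tau_{M-2}=c\,\tau_M^2$ for some linear form $\beta$ and some constant $c$.

But $\mu_{M-1}$ and $\mu_{M-2}$ have finite support. So there is a subspace of finite codimension such that both forms vanish whenever one argument lies in it. Since $\tau_M$ has infinite rank on the intersection of this subspace with $\ker\beta$, we get $\beta=0$ and $c=0$. Thus almost every element of $G$, and by continuity every element, has at most two eigenvalues different from 1. By Lemma~\ref{few}, $G$ is in the list (iii).

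\medskip
This completes the proof of Proposition~\ref{main}.

\paragraph{Integrals as KP tau functions.}
We now prove Proposition~\ref{second}(2). The KP hierarchy is equivalent to the Pl\"ucker relations \cite{JM}. So the proof of Lemma~\ref{equiv} shows that $I_G(\bp,\bp^*)$ is a KP tau function for all $\bp^*$ exactly when $\tau_G$ is decomposable. This holds for $\U(n)$ and $\Z_m$ by Section~\ref{sufficient}.

Conversely, let $\tau_G$ be decomposable. Then its reductions of degree 2 have finite rank, which excludes the third, fourth and fifth cases. In the proof of Lemma~\ref{atom} we may take $A=0$, so (\ref{three}) gives $\tau_{M-2}=0$ and $\tau_{M-1}=\beta\wedge\tau_M$. In the first case Lemma~\ref{few} now gives $G=\Z_m$. In the second case (\ref{claim}) with $d=1$ shows that $H$ is trivial.

\appendix
\section{Appendices}

\subsection{Haar measures}\label{Haar}

On a component of $\Or(n)$ or $\Sp(n)$ the eigenvalues are $j$ pairs $x_i^{\pm1}$ together with a fixed set $Z_1\subset\{1,-1\}$. The set $Z_1$ is empty for $\Sp(2j)$ and $\SO(2j)$. It is $\{\pm1\}$ with the corresponding single sign for $\pm\SO(2j+1)$, and it is $\{1,-1\}$ for the second component of $\Or(2j+2)$. With $u_i=x_i+x_i^{-1}$, the Weyl formula says that the law of the pairs is proportional to
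\begin{equation}\label{Weyl}
\prod_{i<l}(u_i-u_l)^2\prod_{i=1}^jw(u_i)\,d_*x_i .
\end{equation}
Here $w(u)=4-u^2$ in the symplectic case and $w(u)=\prod_{c\in Z_1}(2-cu)$ in the orthogonal case, see \cite{BR}.

\subsection{Kernels of infinite rank}\label{rank}

\begin{Lemma}
A bilinear form given by a distribution kernel on a product of arcs has infinite rank in each of the following cases.

(a) The support of the kernel is infinite and meets every horizontal and every vertical line in a finite set.

(b) The kernel is a rational function, regular on the box, which has a pole along $x=y$.
\end{Lemma}

\begin{proof}
(a) Choose inductively points $(x_i,y_i)$ of the support such that $(x_i,y_l)$ is outside the support for $i\ne l$. At each step only finitely many points are forbidden. Test functions supported near these points give nonsingular diagonal matrices of any size.

(b) A kernel $K$ of finite rank satisfies $K(x,y)=\sum c_{il}K(x,y_i)K(x_l,y)$ for suitable points $x_l,y_i$. This is an identity of rational functions, and its right side has no pole along $x=y$.
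\end{proof}

We use (a) for forms $\int[f,g]\,d\nu$, where $\nu$ is symmetric and consists of finitely many atoms and of smooth densities on finitely many curves $(c_1e^{i\xi_1s},c_2e^{i\xi_2s})$ with $\xi_1\xi_2\ne0$. Such a form vanishes near a point of a curve only if the density does. On the diagonal this is seen by taking $g=xf$.

Hence two forms of this kind are dependent modulo finite rank only if their densities on the curves are dependent. By (b), two rational kernels with at most simple poles on the diagonal are dependent modulo finite rank only if their residues are dependent.

\subsection{Groups with few eigenvalues different from 1}

\begin{Lemma}\label{few}
Let $G\subset\U(N)$, $N\ge1$, be a closed subgroup without nonzero fixed vectors. Suppose that every element has at most $d$ eigenvalues different from 1. If $d=1$, then $N=1$. If $d=2$, then $N\le2$ or $G$ is conjugate to a subgroup of $\SO(3)$.
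\end{Lemma}

\begin{proof}
We have ${\rm Re}\tr g\ge N-2d$, with strict inequality near the identity, while $\int\tr g\,d_*g=0$. So $N<2d$.

Let $d=2$ and $N=3$. Then $\det(1-g)=1-\tr g+\tr\Lambda^2g-\det g$ vanishes on $G$. Integrating, we find that $\det g=1$ on $G$ and that $\Lambda^2\C^3$ has no invariants. The same identity now reads $\tr g=\overline{\tr g}$. So there is a nondegenerate invariant bilinear form. It is symmetric, because there is no invariant skew form. Hence $G$ is conjugate to a compact subgroup of $\SO(3,\C)$, and therefore to a subgroup of $\SO(3)$.
\end{proof}

\end{document}
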